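\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Counting comparability graphs and their theta substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjecture of Kohayakawa, Nagle, R\"odl and Schacht predicts that a locally $d$-dense graph has asymptotically at least as many copies of a fixed graph $H$ as a random graph of density $d$. We prove this for every comparability graph with a dominating vertex, and for every comparability graph with no induced cycle of length at least six. The second class contains all permutation graphs. It follows that the conjecture holds for all comparability graphs up to an additive error $v(H)$ in the exponent. These results are analogues, for partial orders of any height, of theorems of Conlon, Fox and Sudakov and of Kim, Lee and Lee on bipartite graphs. We also show that replacing each edge of any comparability graph by two or more copies of an even generalized theta graph gives a Sidorenko graph, and we obtain new non-uniform Sidorenko subdivisions.
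\end{abstract}

\section{Introduction}
A basic question of extremal graph theory is which density conditions on a graph $G$ force it to contain as many copies of a graph $H$ as a random graph does. Let $t_H(G)$ be the \emph{homomorphism density} of $H$ in $G$, that is, the probability that a uniformly random map $V(H)\to V(G)$ sends edges to edges. For bipartite $H$, Sidorenko~\cite{Sid} and Erd\H{o}s and Simonovits~\cite{ES} proposed that the edge density alone is enough.

\begin{conj}[Sidorenko's conjecture]
If $H$ is bipartite, then $t_H(G)\ge t_{K_2}(G)^{e(H)}$ for all graphs $G$.
\end{conj}

A graph $H$ with this property is called \emph{Sidorenko}. A recent preprint of OpenAI~\cite{OAI} gives a counterexample on $35$ vertices, so the task now is to understand which structures in $H$ imply the inequality. The model result is due to Conlon, Fox and Sudakov~\cite{CFS}: it suffices that one vertex of $H$ is complete to the other part, however the remaining edges are placed. They deduced that every bipartite graph satisfies the inequality up to an additive error at most $v(H)$ in the exponent. Kim, Lee and Lee~\cite{KLL} extended their theorem to all tree-arrangeable bipartite graphs.

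When $H$ is not bipartite, more must be asked of $G$. Call $G$ \emph{$(\varepsilon,d)$-dense} if each set $S$ of at least $\varepsilon v(G)$ vertices spans at least $d\binom{|S|}{2}$ edges. Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS} suggested that this local condition is the right one.

\begin{conj}[KNRS conjecture]
Given a graph $H$ and $d,\eta\in(0,1)$, there is $\varepsilon>0$ such that all sufficiently large $(\varepsilon,d)$-dense graphs $G$ satisfy $t_H(G)\ge(1-\eta)d^{e(H)}$.
\end{conj}

A graph for which this holds is called \emph{KNRS}. The two properties are linked by subdivision. Conlon, Kim, Lee and Lee~\cite{CKLL} showed that the $1$-subdivision of a KNRS graph is Sidorenko, and Chen, Lin and Ma~\cite{CLM} treated longer subdivisions. An \emph{even generalized theta graph} is a union of internally disjoint paths of even length between two roots. Im, Li and Liu~\cite{ILL} proved that substituting a fixed such graph for every edge of a KNRS graph produces a Sidorenko graph.

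The supply of KNRS graphs is limited, however. Besides Sidorenko graphs, it includes complete multipartite graphs~\cite{KNRS}, odd cycles~\cite{Reiher}, and graphs produced by certain gluing and subdivision operations~\cite{BSW,CLM,JLee}. Very recently H.~Lee~\cite{HLee} showed that the join of two KNRS graphs is KNRS, which settles the case of cographs. R.~Li~\cite{RLi} settled generalized theta graphs, and chordal graphs whose maximal cliques of different orders share at most one vertex.

Our first result is a counterpart of the theorem of Conlon, Fox and Sudakov for graphs of any chromatic number. The \emph{comparability graph} $H_P$ of a finite poset $P$ has vertex set $P$, and its edges are the pairs $u<v$. Bipartite graphs are the comparability graphs of posets of height at most two. A vertex is \emph{dominating} if it is adjacent to all other vertices.

\begin{theorem}\label{thm:main}
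Let $H$ be a comparability graph. If $H$ has a dominating vertex, or if $H$ has no induced cycle of length at least six, then $H$ is KNRS. In particular, all permutation graphs and all complements of interval graphs are KNRS.
\end{theorem}

The first case requires no counting inequality for the graph obtained by deleting the dominating vertex, and it appears to be new even when that graph is bipartite. The second case contains the cograph theorem of~\cite{HLee}. Up to isomorphism there are $2^{O(n)}$ cographs on $n$ vertices, whereas there are $2^{\Theta(n\log n)}$ permutation graphs and $2^{\Theta(n^2)}$ comparability graphs with a dominating vertex. We also show that the minimizer is unique whenever $H$ is as in Theorem~\ref{thm:main} and contains a triangle (Proposition~\ref{prop:unique}).

Adding a dominating vertex to a comparability graph $H$ gives a comparability graph with $e(H)+v(H)$ edges, and it cannot increase the homomorphism density. Hence the conjectured exponent is asymptotically correct for all comparability graphs of large average degree.

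\begin{cor}\label{cor:approx}
Given a comparability graph $H$ and $d,\eta\in(0,1)$, there is $\varepsilon>0$ such that all sufficiently large $(\varepsilon,d)$-dense graphs $G$ satisfy $t_H(G)\ge(1-\eta)d^{e(H)+v(H)}$.
\end{cor}

By the theorem of Im, Li and Liu, every uniform even theta substitution of a graph in Theorem~\ref{thm:main} is Sidorenko. With two copies of the theta graph on each edge, no further hypothesis on the comparability graph is needed.

\begin{theorem}\label{thm:double}
Let $H$ be any comparability graph, let $\Theta$ be an even generalized theta graph, and let $t\ge2$ be an integer. Replacing each edge of $H$ by $t$ copies of $\Theta$, rooted at the ends of that edge, gives a Sidorenko graph. In particular, replacing each edge by $K_{2,2}$ gives a Sidorenko graph.
\end{theorem}

Both cases of Theorem~\ref{thm:main} come from one condition on the poset. For $v\in P$, write
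\[
D(v)=\{u\in P:u<v\}\qquad\text{and}\qquad U(v)=\{w\in P:w>v\}.
\]
We call $P$ \emph{tree-arrangeable} if its maximal elements can be listed as $z_1,\dots,z_r$ so that for every $i\ge2$ there is $j<i$ with
\begin{equation}\label{eq:rip}
D(z_i)\cap\bigl(D(z_1)\cup\dots\cup D(z_{i-1})\bigr)\subseteq D(z_j).
\end{equation}
For posets of height two this is the notion of Kim, Lee and Lee~\cite{KLL}.

\begin{theorem}\label{thm:arrangeable}
The comparability graph of every tree-arrangeable poset is KNRS.
\end{theorem}

Our proof allows different edges to carry different kernels, and so it also applies to non-uniform substitutions.

\begin{theorem}\label{thm:nonuniform}
Let $P$ be a tree-arrangeable poset. Form $H'$ by replacing each edge of $H_P$ with any number, possibly zero, of internally disjoint paths of even length. Let $h_u(k)$ be the number of these paths that have length $k$ and join $u$ to an element of $U(u)$. Suppose that for each non-maximal $u$, the ratios $h_u(k)/|U(u)|$ are all integers, with at most one exception, and that the exceptional ratio is greater than $1$. Then $H'$ is Sidorenko.
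\end{theorem}

For example, one may choose any even lengths $k_1,\dots,k_{h-1}$ and replace each edge $ij$ of $K_h$ with $i<j$ by a path of length $k_i$. The clique subdivisions of~\cite[Theorem~1.6]{ILL} use two lengths, one of which may be odd. Taking $P$ to be a chain, Theorem~\ref{thm:nonuniform} applies to any base graph on $[h]$. It then imposes a condition modulo $h-i$ at each vertex $i<h$, where~\cite[Theorem~1.4]{ILL} imposes a global condition modulo $\binom h2$.

The proofs use the entropy method, as developed for homomorphism inequalities in~\cite{CKLL,KR,LS,Sze} and applied to locally dense graphs in~\cite{JLee}. That method builds a random homomorphism by taking conditionally independent copies of vertices, and a vertex is never joined to its copy. We use matrix scaling~\cite{Sink} to take a copy that is \emph{adjacent} to the original, has the same conditional distribution, and costs no more entropy than the new edge pays for. Each non-maximal element of $P$ is created in this way from a maximal element. Transitivity then limits how much the elements created so far reveal about that maximal element.

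\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects facts about graphons and entropy. In Section~\ref{subsec:embedding} we construct the random homomorphism, and in Section~\ref{subsec:counting} we turn it into a counting inequality that implies Theorem~\ref{thm:arrangeable}. Theorem~\ref{thm:main} is proved in Section~\ref{subsec:holes}, and Theorems~\ref{thm:double} and~\ref{thm:nonuniform} in Section~\ref{subsec:theta}. Section~\ref{subsec:unique} treats the case of equality, and Section~\ref{sec:concluding} contains further remarks.

\section{Preliminaries}\label{sec:prelim}
A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and
\[
t_H(W)=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\prod_{v\in V(H)}\mathrm{d}x_v.
\]
We say that $W$ is \emph{$d$-regular} if $\int W(x,y)\dd y=d$ for almost all $x$. It is \emph{$d$-locally dense} if $\int_{S\times S}W\ge d\lambda(S)^2$ for all measurable $S$, where $\lambda$ is Lebesgue measure. Products and powers of graphons are pointwise. By Jensen's inequality, if $W$ is $d$-locally dense and $\alpha\ge1$, then $W^\alpha$ is $d^\alpha$-locally dense.

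Both properties of interest can be tested on graphons.

\begin{lemma}[{\cite[Theorem~8.2]{CR}}]\label{lem:regular}
A bipartite graph $H$ is Sidorenko exactly when $t_H(W)\ge d^{e(H)}$ for all $d$ and all $d$-regular graphons $W$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~2.6]{BSW}}]\label{lem:graphon}
A graph $H$ is KNRS exactly when $t_H(W)\ge d^{e(H)}$ for all $d$ and all $d$-locally dense graphons $W$.
\end{lemma}

Local density enters through the graphon form of a lemma of Reiher~\cite{Reiher}.

\begin{lemma}[{\cite[Lemma~2.8]{BSW}}]\label{lem:reiher}
If $W$ is $d$-locally dense and $f:[0,1]\to[0,\infty)$ is bounded and measurable, then $\int f(x)f(y)W(x,y)\dd x\dd y\ge d\bigl(\int f\bigr)^2$.
\end{lemma}

Let $W^{(k)}$ be the graphon that counts paths of length $k$. Thus $W^{(1)}=W$ and $W^{(k+1)}(x,y)=\int W^{(k)}(x,z)W(z,y)\dd z$. We need the following lemma of Im, Li and Liu.

\begin{lemma}[{\cite[Lemma~3.3]{ILL}}]\label{lem:paths}
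If $W_1$ is $d_1$-locally dense, $W$ is $d$-regular and $k\ge2$ is even, then $W_1W^{(k)}$ is $d_1d^k$-locally dense.
\end{lemma}

All random variables below take finitely many values, and logarithms are natural. We write $X_S=(X_v)_{v\in S}$. Entropy is denoted by $\Ent$, and mutual information by
\[
\I(X;Y\mid Z)=\Ent(X\mid Z)-\Ent(X\mid Y,Z).
\]
We use the chain rule $\I(X;Y,Z)=\I(X;Z)+\I(X;Y\mid Z)$ and the inequality $\Ent(X\mid Y,Z)\le\Ent(X\mid Z)$. The latter is an equality when $X$ and $Y$ are conditionally independent given $Z$. Finally, if $X$ takes values in a finite set on which $F$ is a positive function, then Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\log\sum_xF(x)\ge\E\log F(X)+\Ent(X).
\end{equation}

\section{Proofs of main results}

\subsection{Adjacent copies and the random homomorphism}\label{subsec:embedding}
Fix a finite set $\Omega$. A symmetric function $K:\Omega^2\to(0,\infty)$ is \emph{admissible} if
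\[
q_K(f):=\sum_{x,y\in\Omega}f(x)f(y)K(x,y)\ge\Bigl(\sum_{x\in\Omega}f(x)\Bigr)^2\qquad\text{for all }f:\Omega\to[0,\infty).
\]
This is the finite version of a $d$-locally dense graphon divided by $d$. Our first lemma couples any distribution with itself along $K$. Only the nonnegativity of the left side of~\eqref{eq:coupling} is needed before Section~\ref{subsec:unique}.

\begin{lemma}\label{lem:coupling}
Let $K$ be admissible with $K\le L$, and let $\nu$ be a probability distribution on $\Omega$ with support $S$. There is a unique $h:S\to\mathbb R$ such that
\[
\pi_{\nu,K}(x,y):=\nu(x)\nu(y)K(x,y)e^{h(x)+h(y)}\qquad(x,y\in S)
\]
is a probability distribution with both marginals equal to $\nu$. If $(X,Y)$ has distribution $\pi_{\nu,K}$, then
\begin{equation}\label{eq:coupling}
\E\log K(X,Y)-\I(X;Y)\ge\frac{(q_K(\nu)-1)^2}{8L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is the symmetric case of Sinkhorn's scaling theorem~\cite{Sink}, and we recall its proof. For $h\in\mathbb R^S$, let
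\[
\Phi(h)=\sum_{x,y\in S}\nu(x)\nu(y)K(x,y)e^{h(x)+h(y)}-2\sum_{x\in S}\nu(x)h(x).
\]
The terms with $x\ne y$ are convex and nonnegative. The remaining part is
\[
\sum_{x\in S}\bigl(\nu(x)^2K(x,x)e^{2h(x)}-2\nu(x)h(x)\bigr),
\]
which is strictly convex and tends to infinity with $\|h\|$. Thus $\Phi$ has exactly one critical point. The equations $\partial\Phi/\partial h(x)=0$ say precisely that the marginals of $\pi_{\nu,K}$ equal $\nu$.

Put $g=e^h$, and let $s$ be the left side of~\eqref{eq:coupling}. As both marginals are $\nu$,
\[
\I(X;Y)=\E\log\frac{\pi_{\nu,K}(X,Y)}{\nu(X)\nu(Y)}=\E\log K(X,Y)+2\E_\nu\log g,
\]
so $s=-2\E_\nu\log g$. Since $q_K(\nu g)$ is the total mass of $\pi_{\nu,K}$, admissibility gives $\E_\nu g\le1$. Using $\log g\le2(\sqrt g-1)$, we obtain
\[
\E_\nu(\sqrt g-1)^2\le\E_\nu(g-1-\log g)\le s/2.
\]
In particular $s\ge0$. Also $\E_\nu(\sqrt g+1)^2\le4$, so the Cauchy--Schwarz inequality gives $\E_\nu|g-1|\le\sqrt{2s}$. Finally, $|1-g(x)g(y)|\le|1-g(x)|+g(x)|1-g(y)|$, and therefore
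\[
0\le q_K(\nu)-1=\sum_{x,y\in S}\nu(x)\nu(y)K(x,y)\bigl(1-g(x)g(y)\bigr)\le2L\sqrt{2s}.\qedhere
\]
\end{proof}

The next lemma is the main step. Let $M$ denote the set of maximal elements of $P$. A set $S\subseteq P$ is a \emph{down-set} if $D(v)\subseteq S$ for every $v\in S$.

\begin{lemma}\label{lem:embedding}
Let $P$ be a tree-arrangeable poset and $\mu$ a probability distribution on $\Omega$. For each $u\in P\setminus M$, let $K_u$ be admissible with $K_u\le L$. Then there are $\Omega$-valued random variables $(X_v)_{v\in P}$ and distributions $(\sigma_u)_{u\in P\setminus M}$ on $\Omega^2$ with the following properties.
\begin{enumerate}
\item[(i)] Every $X_v$ has distribution $\mu$.
\item[(ii)] Whenever $u<v$, the pair $(X_u,X_v)$ has distribution $\sigma_u$. If $u$ is minimal, then $\sigma_u=\pi_{\mu,K_u}$.
\item[(iii)] Let $\nu_u$ be the conditional distribution of $X_u$ given $X_{D(u)}$, regarded as a random distribution. Put
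\[
\ell_u=\E_{\sigma_u}\log K_u\qquad\text{and}\qquad s_u=\frac{(\E\, q_{K_u}(\nu_u)-1)^2}{8L^2}.
\]
Then
\[
\sum_{v\in P}\Ent(X_v)-\Ent(X_P)\le\sum_{u\in P\setminus M}\bigl(|U(u)|\,\ell_u-s_u\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
List $M$ as $z_1,\dots,z_r$ so that~\eqref{eq:rip} holds. We place the elements of $P$ one at a time, in $r$ stages. Stage $i$ first places $z_i$. It then places the remaining elements of $D(z_i)$, always choosing a minimal one. Let $Q$ be the set of elements placed so far. At all times $Q\setminus M$ is a down-set, and at the end of stage $i$ it equals $D(z_1)\cup\dots\cup D(z_i)$. At the end of stage $r$ we have $Q=P$.

When $v$ is placed we define $X_v$, and also $\sigma_v$ if $v\notin M$. The joint distribution of the earlier variables is never changed. Write $T(Q)=\sum_{v\in Q}\Ent(X_v)-\Ent(X_Q)$. We maintain (i) and (ii) for the elements of $Q$, together with
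\begin{equation}\label{eq:total}
T(Q)\le\sum_{\substack{u,v\in Q\\u<v}}\ell_u-\sum_{u\in Q\setminus M}s_u
\end{equation}
and
\begin{equation}\label{eq:info}
\I(X_z;X_S)\le\sum_{u\in S}\ell_u\qquad\text{for all }z\in Q\cap M\text{ and all down-sets }S\subseteq D(z)\cap Q.
\end{equation}
For $Q=P$, inequality~\eqref{eq:total} is (iii). Observe that placing $v$ increases $T(Q)$ by exactly $\I(X_v;X_Q)$.

Start by giving $X_{z_1}$ the distribution $\mu$. All the required statements hold for $Q=\{z_1\}$. Each later step is of one of two kinds.

\medskip
\noindent\emph{Placing a maximal element $z_i$ with $i\ge2$.}
The elements of $Q$ comparable with $z_i$ form the down-set $B=D(z_i)\cap Q$. By~\eqref{eq:rip}, we have $B\subseteq D(z_j)$ for some $j<i$. Given $X_Q$, sample $X_{z_i}$ from the conditional distribution of $X_{z_j}$ given $X_B$. Then $(X_{z_i},X_B)$ is distributed as $(X_{z_j},X_B)$. Hence (i), (ii) and~\eqref{eq:info} for $z_i$ follow from the same statements for $z_j$. Moreover, by~\eqref{eq:info},
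\[
\I(X_{z_i};X_Q)=\I(X_{z_i};X_B)=\I(X_{z_j};X_B)\le\sum_{u\in B}\ell_u,
\]
so~\eqref{eq:total} is preserved.

\medskip
\noindent\emph{Placing a non-maximal element $v$ in stage $i$.}
Write $z=z_i$ and $B=D(v)$. By transitivity and the choice of $v$, the set $B$ is a down-set contained in $D(z)\cap Q$. The only element of $Q$ above $v$ is $z$. Indeed, $Q\setminus M$ is a down-set that does not contain $v$, and $D(z_j)\subseteq Q$ for all $j<i$.

For each value $y$ of $X_B$ of positive probability, let $\nu^y$ be the distribution of $X_z$ given $X_B=y$. Given $X_Q$, with $X_B=y$ and $X_z=x$, let $X_v$ take the value $x'$ with probability $\pi_{\nu^y,K_v}(x,x')/\nu^y(x)$. This has two consequences.
\begin{enumerate}
\item[(a)] Given $X_B=y$, the pair $(X_v,X_z)$ has distribution $\pi_{\nu^y,K_v}$. In particular, $(X_v,X_B)$ is distributed as $(X_z,X_B)$.
\item[(b)] Given $(X_z,X_B)$, the variable $X_v$ is independent of $X_Q$.
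\end{enumerate}
Define $\sigma_v$ to be the distribution of $(X_v,X_z)$. By (a), $X_v$ has distribution $\mu$, and $\sigma_v=\pi_{\mu,K_v}$ if $B$ is empty. For $u\in B$ we have $u<z$, so (a) shows that $(X_u,X_v)$ has distribution $\sigma_u$. Thus (i) and (ii) are preserved.

Average~\eqref{eq:coupling} over $y$, and apply Jensen's inequality to its right side. This yields
\begin{equation}\label{eq:step}
\I(X_v;X_z\mid X_B)\le\ell_v-s_v.
\end{equation}
By (b), the chain rule, (a), \eqref{eq:info} and~\eqref{eq:step},
\begin{align*}
\I(X_v;X_Q)&=\I(X_v;X_B)+\I(X_v;X_z\mid X_B)\\
&=\I(X_z;X_B)+\I(X_v;X_z\mid X_B)\le\sum_{u\in B}\ell_u+\ell_v-s_v.
\end{align*}
The new comparable pairs are $u<v$ for $u\in B$, and $v<z$. So the last expression is exactly the increase in the right side of~\eqref{eq:total}.

It remains to check~\eqref{eq:info}. The only new instances concern $z$ and a down-set $S\subseteq D(z)\cap(Q\cup\{v\})$ that contains $v$. Put $S'=S\setminus\{v\}$. No element of $S$ is above $v$, so $S'$ is a down-set. Since $S$ is a down-set, $B\subseteq S'$. Using (b) and~\eqref{eq:step},
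\begin{align*}
\I(X_v;X_z\mid X_{S'})&=\Ent(X_v\mid X_{S'})-\Ent(X_v\mid X_z,X_{S'})\\
&\le\Ent(X_v\mid X_B)-\Ent(X_v\mid X_z,X_B)=\I(X_v;X_z\mid X_B)\le\ell_v.
\end{align*}
Together with~\eqref{eq:info} for $S'$, this gives
\[
\I(X_z;X_S)=\I(X_z;X_{S'})+\I(X_v;X_z\mid X_{S'})\le\sum_{u\in S}\ell_u.\qedhere
\]
\end{proof}

\subsection{The counting inequality}\label{subsec:counting}
We now prove the inequality from which our theorems follow. It allows a separate graphon on each edge and a separate weight on each vertex.

\begin{theorem}\label{thm:general}
Let $P$ be a tree-arrangeable poset with $n$ elements, and let $W_{uv}$ be a graphon for each pair $u<v$. Suppose that for every $u\in P\setminus M$ the geometric mean
\[
G_u=\Bigl(\prod_{v\in U(u)}W_{uv}\Bigr)^{1/|U(u)|}
\]
is $d_u$-locally dense. Then for all bounded measurable functions $f_v:[0,1]\to[0,\infty)$,
\[
\int_{[0,1]^P}\prod_{v\in P}f_v(x_v)\prod_{u<v}W_{uv}(x_u,x_v)\prod_{v\in P}\mathrm{d}x_v\ge\Bigl(\int_0^1\prod_{v\in P}f_v(x)^{1/n}\dd x\Bigr)^n\prod_{u\in P\setminus M}d_u^{|U(u)|}.
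\]
\end{theorem}

\begin{proof}
We may assume that every $d_u$ is positive. Let $N$ be a power of two, divide $[0,1]$ into equal intervals $J_1,\dots,J_N$, and set $\Omega=[N]$. Let $A_{uv}(i,j)$ be $1/N$ plus the average of $W_{uv}$ on $J_i\times J_j$. Let $a_v(i)$ be $1/N$ plus the average of $f_v$ on $J_i$. Put
\[
t_N=N^{-n}\sum_{x\in\Omega^P}\prod_{v\in P}a_v(x_v)\prod_{u<v}A_{uv}(x_u,x_v).
\]
The corresponding step functions are uniformly bounded and converge in $L^1$ to $W_{uv}$ and $f_v$. Replacing one factor at a time, we see that $t_N$ converges to the integral in the theorem.

Define
\[
K_u=\frac1{d_u}\Bigl(\prod_{v\in U(u)}A_{uv}\Bigr)^{1/|U(u)|}.
\]
By H\"older's inequality, $d_uK_u(i,j)$ is at least the average of $G_u$ on $J_i\times J_j$. Lemma~\ref{lem:reiher}, applied to $G_u$ and to step functions, therefore shows that $K_u$ is admissible. Next set
\[
g=\prod_{v\in P}a_v^{1/n},\qquad Z=\frac1N\sum_{i\in\Omega}g(i),\qquad\mu(i)=\frac{g(i)}{NZ}.
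\]
H\"older's inequality also gives $Z\ge\int\prod_vf_v^{1/n}$.

Take $(X_v)_{v\in P}$ from Lemma~\ref{lem:embedding}, with any common upper bound $L$ for the $K_u$. By (i),
\[
\sum_{v\in P}\bigl(\E\log a_v(X_v)+\Ent(X_v)-\log N\bigr)=n\,\E_\mu\log\frac{g}{N\mu}=n\log Z.
\]
By (ii), for every $u\in P\setminus M$,
\[
\sum_{v\in U(u)}\E\log A_{uv}(X_u,X_v)=\E_{\sigma_u}\log\prod_{v\in U(u)}A_{uv}=|U(u)|(\log d_u+\ell_u).
\]
Now apply~\eqref{eq:gibbs} to the sum defining $t_N$, with $X=X_P$, and bound $\Ent(X_P)$ from below using (iii). The terms $\ell_u$ cancel, leaving
\begin{equation}\label{eq:finite}
\log t_N\ge n\log Z+\sum_{u\in P\setminus M}|U(u)|\log d_u+\sum_{u\in P\setminus M}s_u.
\end{equation}
Each $s_u$ is nonnegative, so the theorem follows on letting $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arrangeable}]
Let $W$ be $d$-locally dense. Use Theorem~\ref{thm:general} with all $W_{uv}=W$ and all $f_v=1$. Since $\sum_u|U(u)|=e(H_P)$, we get $t_{H_P}(W)\ge d^{e(H_P)}$, and Lemma~\ref{lem:graphon} applies.
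\end{proof}

\subsection{Comparability graphs without long induced cycles}\label{subsec:holes}
A graph is \emph{chordal} if it has no induced cycle of length at least four. We use the standard fact that the maximal cliques of a chordal graph can be listed so that the intersection of each clique with the union of the earlier ones lies in a single earlier clique; see~\cite{BP}.

\begin{lemma}\label{lem:holes}
If $H_P$ has no induced cycle of length at least six, then $P$ is tree-arrangeable.
\end{lemma}

\begin{proof}
We may assume that $P\ne M$. First we show that for $k\ge3$ there are no distinct $u_1,\dots,u_k\in P\setminus M$ and $z_1,\dots,z_k\in M$ satisfying
\begin{equation}\label{eq:crown}
D(z_i)\cap\{u_1,\dots,u_k\}=\{u_i,u_{i+1}\}\qquad\text{for all }i,
\end{equation}
with indices taken modulo $k$. Suppose there were. Then the $z_i$ are distinct and pairwise incomparable. If $u_a<u_b$, then $u_a$ lies in both $D(z_{b-1})$ and $D(z_b)$, and~\eqref{eq:crown} forces $u_a=u_b$. So the $u_i$ are also pairwise incomparable. Hence $u_1z_1u_2z_2\cdots u_kz_k$ is an induced cycle of length $2k\ge6$, a contradiction.

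Let $\Gamma$ be the graph on $P\setminus M$ in which two elements are adjacent when they lie in a common set $D(z)$ with $z\in M$. Given an induced cycle $u_1\cdots u_k$ of $\Gamma$ with $k\ge4$, any choice of $z_i\in M$ above $u_i$ and $u_{i+1}$ would satisfy~\eqref{eq:crown}. Thus $\Gamma$ is chordal.

Next, every clique of $\Gamma$ lies in some $D(z)$ with $z\in M$. Otherwise take a minimal clique $C$ that does not. It contains three distinct elements $u_1,u_2,u_3$. With indices modulo $3$, minimality gives $z_i\in M$ with $D(z_i)\cap C=C\setminus\{u_{i+2}\}$. This is~\eqref{eq:crown} with $k=3$.

Each $D(z)$ with $z\in M$ is a clique of $\Gamma$, so every maximal clique equals one of these sets. Choose one $z$ for each maximal clique, and list the chosen elements in the order given by the fact above. Then append the other elements of $M$. For each appended $z$, the set $D(z)$ lies in a maximal clique, so~\eqref{eq:rip} holds throughout the list.
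\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $z$ is a dominating vertex of $H$, take a poset with comparability graph $H-z$ and put $z$ above all its elements. The resulting poset has comparability graph $H$, and it is tree-arrangeable because it has only one maximal element. In the second case Lemma~\ref{lem:holes} provides a tree-arrangeable poset. Either way, Theorem~\ref{thm:arrangeable} applies. Permutation graphs and complements of interval graphs are comparability graphs with no induced cycle of length at least five; see~\cite{Gol}.
\end{proof}

\subsection{Theta substitutions}\label{subsec:theta}
Zhao~\cite{Zhao} proved that $t_H(W^t)\ge d^{te(H)}$ for every graph $H$ with an edge, every $d$-locally dense $W$ and every $t\ge\binom{v(H)}2/e(H)$. For comparability graphs, $t=2$ is always enough.

\begin{lemma}\label{lem:square}
If $H$ is a comparability graph, $W$ is $d$-locally dense and $t\ge2$, then $t_H(W^t)\ge d^{te(H)}$.
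\end{lemma}

\begin{proof}
Write $H=H_P$. Extend $P$ by a new maximal element $z$ with $D(z)=P\setminus M$. Listing $z$ first shows that the new poset is tree-arrangeable. Put $W_{uv}=W^t$ for $u<v$ in $P$, and put $W_{uz}=1$. If $u$ has $k\ge1$ elements above it in $P$, then in the new poset $G_u=W^{tk/(k+1)}$. The exponent is at least $1$, so $G_u$ is $d_u$-locally dense with $d_u^{k+1}=d^{tk}$. Theorem~\ref{thm:general}, with all $f_v=1$, gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $H'$ be the graph obtained by the substitution, let $k_1,\dots,k_m$ be the lengths of the paths of $\Theta$, and let $W$ be $d$-regular. Put $W_\Theta=\prod_iW^{(k_i)}$. Applying Lemma~\ref{lem:paths} repeatedly, starting from the constant graphon $1$, shows that $W_\Theta$ is $d^{e(\Theta)}$-locally dense. Integrating out the internal vertices of the paths and using Lemma~\ref{lem:square}, we find
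\[
t_{H'}(W)=t_H(W_\Theta^t)\ge d^{te(\Theta)e(H)}=d^{e(H')}.
\]
The graph $H'$ is bipartite, so it is Sidorenko by Lemma~\ref{lem:regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
Let $W$ be $d$-regular. For $u<v$, let $W_{uv}$ be the product with one factor $W^{(k)}$ for each path of length $k$ that replaces $uv$. An empty product equals $1$. Then $t_{H'}(W)$ is the integral in Theorem~\ref{thm:general} with all $f_v=1$, and
\[
G_u=\prod_k\bigl(W^{(k)}\bigr)^{\alpha_u(k)},\qquad\text{where }\alpha_u(k)=h_u(k)/|U(u)|.
\]
If there is an exceptional length $k$ at $u$, its factor is $d^{k\alpha_u(k)}$-locally dense, by Lemma~\ref{lem:paths} and Jensen's inequality. Start with that factor, or with the constant $1$ if there is no exception. All other exponents are integers, so we can multiply in the remaining factors $W^{(k)}$ one at a time using Lemma~\ref{lem:paths}. Hence $G_u$ is $d_u$-locally dense with $d_u=d^{\sum_kk\alpha_u(k)}$. Theorem~\ref{thm:general} now gives
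\[
t_{H'}(W)\ge d^{\sum_u\sum_kkh_u(k)}=d^{e(H')},
\]
and Lemma~\ref{lem:regular} finishes the proof.
\end{proof}

\subsection{The minimizer is unique}\label{subsec:unique}
The error terms $s_u$ determine the case of equality.

\begin{prop}\label{prop:unique}
Let $P$ be tree-arrangeable, and suppose that $H=H_P$ contains a triangle. If $d>0$ and $W$ is a $d$-locally dense graphon with $t_H(W)=d^{e(H)}$, then $W=d$ almost everywhere.
\end{prop}

\begin{proof}
Follow the proof of Theorem~\ref{thm:general} with all $W_{uv}=W$ and all $f_v=1$. Then $\mu$ is uniform, all $K_u$ equal a single function $K$, and we may take $L=2/d$. As $N\to\infty$, we have $t_N\to d^{e(H)}$ and $Z\to1$. So~\eqref{eq:finite} forces
\begin{equation}\label{eq:limit}
\E\,q_K(\nu_u)\to1\qquad\text{for every }u\in P\setminus M.
\end{equation}

Choose a chain $a<b<c$ in which $a$ is minimal in $P$. Since $\nu_a=\mu$, \eqref{eq:limit} gives $q_K(\mu)\to1$, that is, $\int W=d$. For bounded measurable $\varphi$ and small $|\delta|$, Lemma~\ref{lem:reiher} with $f=1+\delta\varphi$ then says that
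\[
2\delta\int\varphi(x)\bigl(W(x,y)-d\bigr)\dd x\dd y+\delta^2\int\varphi(x)\varphi(y)\bigl(W(x,y)-d\bigr)\dd x\dd y\ge0.
\]
It follows that $W$ is $d$-regular and that the kernel $W-d$ is positive semidefinite.

Consequently $K$ is positive semidefinite and has constant row sums. Thus $q_K$ is convex, and the function $h$ of Lemma~\ref{lem:coupling} for $\nu=\mu$ is constant. By Lemma~\ref{lem:embedding}(ii), the distribution of $X_b$ given $X_a=i$ is $\rho_i(j)=K(i,j)/(Nq_K(\mu))$. Since $a\in D(b)$, we have $\rho_i=\E[\nu_b\mid X_a=i]$. By convexity,
\[
\E\,q_K(\nu_b)\ge\frac1N\sum_iq_K(\rho_i)=\frac{1}{N^3q_K(\mu)^2}\sum_{i,j,k}K(i,j)K(i,k)K(j,k).
\]
The right side tends to $t_{K_3}(W)/d^3$, so~\eqref{eq:limit} yields $t_{K_3}(W)\le d^3$. On the other hand, regularity gives $t_{K_3}(W)=d^3+\sum_i\lambda_i^3$, where the $\lambda_i\ge0$ are the eigenvalues of $W-d$. They must all vanish, so $W=d$ almost everywhere.
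\end{proof}

\section{Concluding remarks}\label{sec:concluding}
The dominating vertex in Theorem~\ref{thm:main} can be replaced by any KNRS graph. Write $H\vee F$ for the \emph{join} of $H$ and $F$, obtained by adding all edges between disjoint copies of the two graphs. H.~Lee~\cite{HLee} showed that $H\vee F$ is KNRS when both $H$ and $F$ are. For a comparability graph, that assumption can be dropped.

\begin{prop}
If $H$ is a comparability graph and $F$ is a KNRS graph with at least one vertex, then $H\vee F$ is KNRS.
\end{prop}

\begin{proof}
Let $W$ be $d$-locally dense and let $r=v(F)$. By~\cite[Lemma~2.10]{BSW}, every measurable $f:[0,1]\to[0,1]$ satisfies
\[
\int\prod_{i\in V(F)}f(y_i)\prod_{ij\in E(F)}W(y_i,y_j)\prod_{i\in V(F)}\mathrm{d}y_i\ge d^{e(F)}\Bigl(\int f\Bigr)^r.
\]
Apply this with $f(y)=\prod_{v\in V(H)}W(x_v,y)$ for each $(x_v)_{v\in V(H)}$. We obtain $t_{H\vee F}(W)\ge d^{e(F)}t_{H\vee\overline{K_r}}(W)$. The graph $H\vee\overline{K_r}$ comes from a poset whose $r$ maximal elements $z$ all have $D(z)=V(H)$. That poset is tree-arrangeable, so Theorem~\ref{thm:arrangeable} and Lemma~\ref{lem:graphon} complete the proof.
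\end{proof}

The vertex weights in Theorem~\ref{thm:general} show that the graphs of Theorem~\ref{thm:arrangeable} are \emph{weighted-KNRS} in the sense of R.~Li~\cite{RLi}. Cycles have this property, and it is preserved by gluing at a vertex~\cite[Theorems~3.1 and~3.2]{RLi}. So a graph is KNRS whenever each of its blocks is a cycle or a graph from Theorem~\ref{thm:arrangeable}.

This paper does not decide the KNRS conjecture for general graphs. Nor does it prove the exact bound for all comparability graphs, a class that contains every bipartite graph. J.~Lee~\cite{JLee} asked whether all chordal graphs are KNRS, and Theorem~\ref{thm:main} answers this only for those that are comparability graphs. Transitivity is essential to our argument. The bound~\eqref{eq:info} is proved only for down-sets, because $X_v$ can inherit information about $X_z$ from the elements below $v$. A way around this might answer the following question, and a positive answer would extend Corollary~\ref{cor:approx} to all graphs.

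\begin{question}
Is every graph with a dominating vertex KNRS?
\end{question}

\end{document}
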